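\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathbb P}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\ovk{\overline\kappa}\def\wt{\widetilde}
\def\Bk{\operatorname{Bk}}\def\Supp{\operatorname{Supp}}
\def\Pic{\operatorname{Pic}}\def\End{\mathcal End}

\begin{document}
\title[Rulings of singular $\Q$-homology planes]{Singular $\Q$-homology planes of arbitrary Kodaira dimension.\\ Rulings with at most four punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka classified the singular $\Q$-homology planes whose smooth locus is not of general type. With two exceptions their smooth loci are $\C^1$- or $\C^*$-ruled. We prove a ruling theorem with no assumption on the Kodaira dimension. The smooth locus of every singular $\Q$-homology plane is ruled by rational curves with at most four punctures, with exactly five exceptions, which we construct. Four of them need five punctures and one needs six. In the case of general type we also show that the weak rigidity property of Flenner and Zaidenberg fails for exactly three singular planes.
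\end{abstract}
\maketitle

All varieties are defined over $\C$.

\section{Main results}

Let $S'$ be a singular $\Q$-homology plane, that is, a normal non-smooth surface with $H^*(S',\Q)\cong\Q$, and let $S_0$ be its smooth locus. Denote by $r(S')$ the least $n$ such that $S_0$ maps onto a curve with general fiber $\PP^1$ minus $n$ points.

The classification completed by Palka in \cite{PalE,PalI,PalII} assumes that $\ovk(S_0)\neq2$. It says that then $r(S')\leq2$, except for two surfaces, and it describes the rulings. For $\ovk(S_0)=2$ the general theory of open surfaces provides no ruling. We remove the assumption.

\begin{theorem}\label{thm:main}
Let $S'$ be a singular $\Q$-homology plane. Then $r(S')\leq4$, unless $S'$ is one of the five pairwise non-isomorphic surfaces constructed in section \ref{sec:constr}. Their smooth loci are of general type, and they have the following invariants.
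\[
\begin{array}{c|ccccc}
 &\Sigma_1&\Sigma_2&\Sigma_3&\Sigma_4&\Sigma_5\\ \hline
\text{singular point}&\frac13(1,1)&A_1&A_1&A_1&A_2\\
r&5&5&5&5&6
\end{array}
\]
There are infinitely many singular $\Q$-homology planes with $r=4$.
\end{theorem}

For smooth $\Q$-homology planes of general type Flenner and Zaidenberg \cite{FZ} conjectured, as a weak form of rigidity, that the logarithmic tangent bundle has Euler characteristic zero. We settle the same question for singular planes.

\begin{theorem}\label{thm:rigid}
Let $S'$ be a singular $\Q$-homology plane with $\ovk(S_0)=2$, and let $(Y,\Delta)$ be the snc-minimal completion of $S_0$.
\begin{enumerate}[(1)]
\item If $S'$ is one of $\Sigma_1,\Sigma_2,\Sigma_3$ then $\chi(T_Y(-\log\Delta))=1$ and $K_Y+\frac12\Delta$ is big.
\item Otherwise $\chi(T_Y(-\log\Delta))=0$, the system $|2K_Y+\Delta|$ is empty, $K_Y+\frac12\Delta$ is not big, and the singular point of $S'$ is Du Val.
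\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} reduces the classification of the remaining singular planes to the study of rulings with three or four punctures. We do not list the planes carrying these rulings.

Earlier work on the case $\ovk(S_0)=2$ shows that the singular point is unique and of quotient type (see \cite{PalI}), that $\ovk(S')\geq0$ \cite{KP}, and that the point is cyclic if $S'$ is $\Z$-acyclic \cite{GKMR}. Miyanishi and Sugie \cite{MS} studied planes which are assumed to have a ruling with three punctures. Pe{\l}ka \cite{Pel} classified the smooth planes of general type under the hypothesis $\kappa(K_Y+\frac12\Delta)=-\infty$. We need no hypothesis of either kind.

Several tools are borrowed. The minimal model program for $(Y,\frac12\Delta)$ was brought into the subject by Palka \cite{PalM}. Applying Riemann--Roch to endomorphisms of a rank two bundle goes back to Schwarzenberger \cite{Sch}. The logarithmic connections are those of \cite{EV}. The divisor $B^\flat$ in \ref{ssec:last} imitates McQuillan's Zariski decomposition for foliations (see \cite{Bru}), and section \ref{ssec:coble} is close to the theory of Coble surfaces \cite{DZ}. The main step of the proof is to show that if weak rigidity fails then $Y$ carries a closed multivalued logarithmic $1$-form without zeros, and that this form determines the surface.

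\section{Preliminaries}

For tips, twigs and barks we use the conventions of \cite{Miy} and \cite[\S2]{PalII}. The canonical class of the surface at hand is denoted by $K$. Line bundles are written additively.

\subsection{Divisors}
For a component $C$ of a reduced divisor $T$ put $b(C)=-C^2$ and $\beta(C)=C\cdot(T-C)$. The number of components of $T$ is $\#T$. We use the Hodge index theorem in the following form: if $M\not\equiv0$ is nef then $M^\perp$ is negative semidefinite, and its isotropic vectors are proportional to $M$.

Let $T$ be a negative definite tree and $v$ a component. Let $v^*$ be the $\Q$-divisor on $T$ which has intersection $-1$ with $v$ and $0$ with the other components. Its coefficients are positive and decrease when some $b(C)$ increases. Its coefficient at $v$ is $\gamma(v)=-(v^*)^2$. We have
\begin{equation}\label{eq:gamma}
1/\gamma(v)=b(v)-\textstyle\sum\gamma(v'),
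\end{equation}
where $v'$ runs over the neighbors of $v$ and $\gamma(v')$ is computed in $T-v$.

For a Dynkin diagram the numbers $\gamma$ form the diagonal of the inverse Cartan matrix. They are smaller than $1$ only at the tips of $A_n$. In rank $n\leq7$ the values $\gamma\geq n/2$ are
\begin{equation}\label{eq:list}
\begin{gathered}
A_1:\tfrac12;\qquad D_4:2;\qquad D_5:3;\qquad D_6:3,4;\qquad D_7:4,5;\\
E_6:\tfrac{10}3,6;\qquad E_7:\tfrac72,4,6,\tfrac{15}2,12.
\end{gathered}
\end{equation}

\subsection{Basic properties}
Until the end of section \ref{sec:pos} we assume $\ovk(S_0)=2$. Let $(Y,\Delta)$ be the snc-minimal completion of $S_0$. Write $\Delta=D+E$, where $E$ lies over the singular locus, and put
\[
L=K+\Delta,\qquad P=L-\Bk\Delta,\qquad \Omega=\Omega^1_Y(\log\Delta),\qquad p=K\cdot L.
\]
The following facts are known.

\begin{proposition}\label{prop:basic}\
\begin{enumerate}[(i)]
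\item $S'$ is affine and rational, and its only singular point $q$ is of quotient type. The divisor $D$ is a big rational tree, the components of $\Delta$ form a basis of $\Pic Y\otimes\Q$, and $\chi(S_0)=b_1(S_0)=0$. In particular $c_2(\Omega)=0$ and $h^0(\Omega)=0$.
\item $S'$ contains no topologically contractible curve. The divisor $P$ is nef and big. Non-branching components of $D$ have $b\geq2$.
\item If $(X,T)$ is a smooth pair with $\kappa(K+T)\geq0$ then
\[
\tfrac13(K+T-\Bk T)^2\leq\chi(X-T)+\textstyle\sum 1/g_i,
\]
where the $g_i$ are the orders of the local fundamental groups of those connected components of $T$ which resolve quotient singularities.
\item Conversely, let $D,E$ be disjoint rational trees on a smooth rational surface $Y$. If $E$ is negative definite and the components of $D+E$ form a basis of $\Pic Y\otimes\Q$, then contracting $E$ in $Y-D$ gives a $\Q$-homology plane.
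\end{enumerate}
\end{proposition}

For (i) and (ii) see \cite[3.1]{KP} and \cite{GM}. Part (iii) is \cite[2.5]{PalE}, a consequence of \cite{Lan}. Part (iv) is what the proof of \cite[2.12]{PalII} shows.

Let $g$ be the order of the local fundamental group of $q$. Put $\varepsilon=1$ if $q$ is Du Val and $\varepsilon=0$ otherwise. Then $\lfloor\Bk\Delta\rfloor=\varepsilon E$ and $(\Bk E)^2\geq-2$ \cite[\S2]{KP}. Since $\Delta\cdot L=-4$, Riemann--Roch and Kawamata--Viehweg vanishing for $P$ give
\begin{equation}\label{eq:p}
\begin{gathered}
L^2=p-4,\qquad \chi(T_Y(-\log\Delta))=\chi(\Omega(K))=p,\\
h^0(2K+\Delta)=\chi(2K+\Delta-\varepsilon E)=p-1+\varepsilon.
\end{gathered}
\end{equation}
Thus $p\geq0$, and $q$ is Du Val if $p=0$.

\subsection{Logarithmic forms}
By the Bogomolov--Sommese theorem \cite[6.9]{EV}, a logarithmic cotangent bundle of a surface contains no big line bundle.

\begin{lemma}\label{lem:end}
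Let $(X,T)$ be a smooth pair with $X$ rational, $T$ and $K+T$ big, and $\chi(X-T)=0$. Then $(K+T)^2\leq-2$. If equality holds then $\Omega_X^1(\log T)=A\oplus B$ with $A^2=B^2=-1$ and $K\cdot A=K\cdot B$.
\end{lemma}

\begin{proof}
Put $V=\Omega^1_X(\log T)$. A homomorphism $V\to V(K)$ has zero trace and determinant, as $X$ is rational. If it is nonzero, its kernel $A$ is a line bundle, and the induced map $V/A\to A+K$ shows that $2A-T$ is effective. Then $A$ is big, which is impossible. Hence $h^2(\End V)=0$.

In the same way a nonzero nilpotent endomorphism would make $2A-(K+T)$ effective. So the determinant has no nontrivial zero on traceless endomorphisms. Therefore $h^0(\End V)\leq2$, and equality implies that $V$ splits. Since $\chi(\End V)=4+(K+T)^2$, the inequality follows.

Suppose equality holds. Then $V=A\oplus B$, and $A-B$ and $B-A$ have no cohomology, so $K\cdot A=K\cdot B$. Also $A\cdot B=0$ and $A^2+B^2=-2$. Suppose $A^2\geq0$. The class $-A$ is not pseudoeffective, because $B$ is not big. Hence $A$ is pseudoeffective and nonzero. As $A$ is not big, it is nef with $A^2=0$. But then $A\cdot(K+T)=0$, a contradiction. Thus $A^2<0$, and likewise $B^2<0$.
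\end{proof}

\begin{corollary}\label{cor:noC*}
We have $p\leq2$. If $p\geq1$ then no smooth rational curve $G\not\subseteq\Delta$ has $G\cdot\Delta=2$ with $\Delta+G$ snc. The same holds after subdivisional blow-ups of $(Y,\Delta)$.
\end{corollary}

\begin{proof}
The first claim is \ref{lem:end} for $\Delta$. Subdivisional blow-ups change neither $L^2$ nor $p$. For $G$ as above $L\cdot G=-G^2$, so $G^2<0$ because $L$ is big. Now $(L+G)^2=p-4-G^2$, so \ref{lem:end} for $\Delta+G$ gives $p=1$, $G^2=-1$ and a splitting with $2K\cdot A=K\cdot(L+G)=0$. This contradicts $K\cdot A\equiv A^2\pmod 2$.
\end{proof}

Every divisor $M$ on $Y$ is $\Q$-linearly equivalent to a unique $\Q$-divisor supported on $\Delta$. We may therefore view its sections as multivalued functions on $S_0$ with finite monodromy and prescribed orders along $\Delta$. Differentiation gives maps
\[
\mathcal O(M)\xrightarrow{\ d\ }\Omega(M)\xrightarrow{\ d\ }\mathcal O(L+M).
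\]

\subsection{Minimal models}
Let $\sigma\colon Y\to Y_1$ be a birational morphism onto a smooth surface which is an isomorphism near $E$. Put $D_1=\sigma_*D$, $\Delta_1=D_1+E$ and $\pi=p_a(D_1)$. Let
\[
2K+\Delta_1=N+R
\]
be the Zariski decomposition relative to the negative definite divisor formed by $E$ and the maximal $(-2)$-twigs of $D_1$. Let $Y_1\to X$ be the contraction of $\Supp R$.

On a $(-2)$-twig of length $k$ the coefficients of $R$ are $\frac k{k+1},\dots,\frac1{k+1}$, starting from the tip. The part $R_E$ of $R$ on $E$ equals $E$ if $q$ is Du Val. In general $R_E\leq\Bk E$, because $K$ is nef on $E$. Hence $\lfloor R\rfloor=\varepsilon E$ and
\[
0\leq K\cdot R=R_E^2-R_E\cdot\Bk E\leq-\tfrac14(\Bk E)^2\leq\tfrac12 .
\]

\begin{lemma}\label{lem:mmp}
Starting from $Y$ and successively contracting $(-1)$-curves $G$ with
\[
G\cap E=\emptyset,\qquad N\cdot G<0,\qquad (2K+\Delta_1)\cdot G\leq0,
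\]
one reaches $Y_1$ such that $N$ is nef or $X$ is a Mori fiber space for $N$. On $Y_1$ we have $\chi(2K+\Delta_1-\varepsilon E)=p-1+\varepsilon$ and
\begin{equation}\label{eq:mmp}
\chi(3K+\Delta_1-\varepsilon E)=K^2+2p-\pi-1+\varepsilon,\qquad K\cdot N=K^2+p-\pi-K\cdot R .
\end{equation}
The number $h=h^0(3K+\Delta)$ equals $h^0(3K+\Delta_1-\varepsilon E)$. If $\pi=0$ then $Y_1=Y$.
\end{lemma}

\begin{proof}
At every stage $X$, with half the image of $\Delta$, is a klt pair. If the process has not ended, there is a curve $G$ with $N\cdot G<0$ such that $G+R$ contracts to log terminal points. We check that $G$ has the stated properties.

If $G\not\subseteq\Delta_1$ then $K\cdot G<0$, so $G$ is a $(-1)$-curve. Otherwise $G\subseteq D_1$, and $G$ is smooth and rational since $(2K+G)\cdot G<0$. Suppose it meets $j$ twigs of $R$, of lengths $k_i$. Then $\beta(G)\geq j+1$, as $D_1$ is big, and
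\[
0>N\cdot G=b(G)+\beta(G)-4-\textstyle\sum 1/(k_i+1).
\]
For $b(G)\geq2$ this forces $b(G)=2$, $j\leq1$ and $\beta(G)=j+1$, so $G$ lies in a $(-2)$-twig, which is false. Thus $G$ is a $(-1)$-curve. If it misses $E$ then it meets $\Supp R$ at most once, so $R\cdot G<1$ and $(2K+\Delta_1)\cdot G\leq0$.

Suppose $G$ meets $E$. By \ref{prop:basic}(ii) we have $G\cdot\Delta_1\geq3$, while $G\cdot(\Delta_1-R)<2$. In a resolution of a log terminal point a $(-1)$-curve meets the other components at most twice. So $G$ meets two components $x,y$ of $R$ whose coefficients $\delta_x,\delta_y$ in $\Delta_1-R$ have sum less than $1$. For any component $z$ of $R$ the equation $N\cdot z=0$ reads
\[
b(z)\delta_z=2b(z)-4+\textstyle\sum\delta_{z'},
\]
with $z'$ running over its neighbors. As $[2,1,2]$ is not negative definite, we may assume $b(x)\geq3$. Then $x\subseteq E$, $b(x)=3$, $\delta_x\geq\frac23$ and $b(y)=2$. The curve $y$ has a neighbor in $\Delta_1$. This neighbor is not a $(-2)$-curve of $R$, as $[3,1,2,2]$ is not negative definite, so it has $\delta\geq\frac23$. Hence $\delta_y\geq\frac13$, a contradiction.

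The contractions preserve $h^0(mK+\Delta-\varepsilon E)$ for $m=2,3$. For $m=2$ they do not decrease $\chi$, and $h^2=0$, so by \eqref{eq:p} they preserve $\chi$. This gives $K\cdot(K+\Delta_1)=p-\pi$ and $(K+\Delta_1)^2=p+\pi-4$, and \eqref{eq:mmp} follows. The first contracted curve either lies outside $D$ and meets it twice, or lies in $D$ and has $\beta=3$. In both cases $\pi$ becomes positive, and it never decreases.
\end{proof}

\begin{corollary}\label{cor:big}\
\begin{enumerate}[(i)]
\item If $p=0$ then $2K+\Delta$ is not big.
\item If $p=1$ and $h>0$ then $q$ is Du Val, $h=1$ and $K_Y^2=-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $2K+\Delta$ is big. This holds if $h>0$, since $3(2K+\Delta)=2(3K+\Delta)+\Delta$. Then $N$ is nef and big. By vanishing and \eqref{eq:mmp}, on $Y_1$ we have
\[
K^2=h+\pi+1-2p-\varepsilon,\qquad K\cdot N=h+1-p-\varepsilon-K\cdot R.
\]
These numbers cannot both be non-negative. Indeed, $-K$ would be effective, so $K\cdot N=0$, contrary to the Hodge index theorem. This excludes $p=0$, and also $p=1$, $h>0$, $\varepsilon=0$. For $p=\varepsilon=1$ and $h>0$ it leaves $h=1$, $\pi=0$, $K^2=-1$.
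\end{proof}

\section{Planes with $p=0$}

\begin{proposition}\label{prop:p=0}
Assume $p=0$ and $r(S')>4$. Then $S'=X_0-D_0$, where $X_0$ is a del Pezzo surface of rank one with singularities $2A_1+2A_3$ or $4A_2$, and $q$ is of type $A_1$ or $A_2$ respectively. The curve $D_0\equiv-2K$ is irreducible. Its proper transform on the minimal resolution is a cuspidal curve of arithmetic genus one, which meets each of the three $(-2)$-chains other than $E$ once, in an end component.
\end{proposition}

\begin{proof}
The point $q$ is Du Val, so the surface $X$ of \ref{lem:mmp} has Du Val singularities.

\emph{Step 1: $N\equiv0$.} A Mori fibration of $X$ over a curve gives $r\leq3$. If $N$ is nef and nonzero then $N^2=0$ by \ref{cor:big}, and $2K\cdot N=-D_1\cdot N<0$. Then $N$ is proportional to a fiber $\Phi$ of a $\PP^1$-ruling, and $\Delta_1\cdot\Phi=4$.

Suppose $X$ has rank one and $-N$ is ample on $X$. Then $-K$ is nef and big. Put $M=-2K-D_1$ and $m=-K\cdot M\geq1$. From $\chi(-M)=0$ we get $M^2=m-2$, $\chi(M)=m$ and $\chi(M-E)=m-1$. If $m\geq2$ then $-2K-\Delta_1$ is effective, so every $\PP^1$-ruling of $Y_1$ has $\Delta_1\cdot\Phi\leq4$.

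Let $m=1$. Write a member of $|M|$ as $G+V$, where $G$ is irreducible and $V$ consists of $(-2)$-curves. The class $M$ has degree $1$ on the tips of the twigs and degree $0$ on the other $(-2)$-curves. So $-1\leq G^2=-1-2M\cdot V+V^2$ gives $V=0$, and $M$ is a $(-1)$-curve. Since $0<N^2=-1+\sum k_i/(k_i+1)$, there are at least two twigs. If $T,T'$ are their tips then $\Phi=T+2M+T'$ is a fiber with $\Delta_1\cdot\Phi=4$. Thus only $N\equiv0$ remains.

\emph{Step 2: passing to rank one.} The equation $N\cdot(K+D_1)=0$ reads $\sum k_i/(k_i+1)=2$. So the \emph{twig points} of $X$, the images of the twigs, are of type $4A_1$, $3A_2$, $A_1+2A_3$ or $A_1+A_2+A_5$.

Run the ordinary minimal model program $X\to X_0$, and let $D_0\equiv-2K$ be the image of $D$. On minimal resolutions each step contracts a $(-1)$-curve $G$, together with at most one $(-2)$-chain met by $G$, to a smooth point. The chain is not a twig, because $R\cdot G=(2K+\Delta_1)\cdot G$ is an integer. So the twig points survive, and all these blow-downs are crepant for $K+\frac12D_1$.

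If $X_0$ is ruled over a curve then $r\leq4$. Hence $X_0$ is a del Pezzo surface of rank one. Put $d=K_{X_0}^2$. By the list of such surfaces with Du Val points \cite{MZ} there are two possibilities:
\begin{enumerate}[(a)]
\item $q$ survives, $X_0$ is of type $2A_1+2A_3$ or $4A_2$, and $d=1$;
\item $q$ does not survive, and $X_0$ is of type $A_1+A_2+A_5$, $A_1+2A_3$ or $3A_2$, with $d=1,2,3$ respectively.
\end{enumerate}
Let $n$ be the number of curves outside $\Delta$ contracted by $Y\to X_0$. By \ref{prop:basic}(ii) each of them removes a copy of $\C^*$ from $S'$. Hence $\#D_0=n+1$ and $\chi(X_0-D_0)=1$, so $b_1(D_0)=n$.

\emph{Step 3: $n=0$.} Each twig point lies on exactly one component of $D_0$. If a component has anticanonical degree $k$ and contains the set $I$ of twig points, then its proper transform has
\[
2p_a-2=\frac{k(k-d)}d-\sum_{i\in I}\frac{k_i}{k_i+1}.
\]
Suppose $n>0$, so that $0<k<2d$. The right side is an even integer only if $k=d$ and $\#I\in\{0,3\}$, or if $I$ consists of two points of the same type. As the sets $I$ partition three points, $D_0=C_1+C_2$, where $C_1$ is smooth and contains all twig points, $p_a(C_2)=1$ and $C_1\cdot C_2=d$.

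The nontrivial torsion class $2K+D_0$ defines a connected cyclic cover of $X_0$, \'etale over $C_2$. The preimage of the ample curve $C_2$ is connected, so $C_2$ is not simply connected. Thus $C_2$ is nodal, and $C_1\cap C_2$ is one point.

In case (a), $C_2$ is a member of $|-K|$ missing the singular points. This is impossible, because the four reducible fibers of the associated elliptic surface already contribute $12$ to its Euler characteristic.

In case (b) the contracted curve through $q$ closes the only loop of $D_0$, so it lies over the node of $C_2$. There $D_0$ has a singularity of type $A_1$, $D_4$ or $D_6$. Crepant blow-ups of these produce only nodes and triple points of the boundary. But contracting the curve together with $E$ produces two tangent branches and nothing else through that point, a contradiction.

So $n=0$, we are in case (a), and $D_0$ is irreducible and simply connected. The genus formula above gives $p_a=1$.
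\end{proof}

\section{Planes with $p>0$}\label{sec:pos}

Assume $p>0$. We have $h^2(\Omega(K))=h^0(\Omega(-L))=0$, so \eqref{eq:p} gives $h^0(\Omega(K))>0$. Since $h^0(\Omega)=0$, it follows that
\begin{equation}\label{eq:antican}
|-K|=\emptyset,\qquad K^2\leq-1 .
\end{equation}

\subsection{The case $p=1$, $h>0$}\label{ssec:coble}

\begin{proposition}\label{prop:h=0}
If $p=1$ then $h=0$.
\end{proposition}

\begin{proof}
Suppose not. By \ref{cor:big} the point $q$ is Du Val, $h=1$, $K^2=-1$, $\#\Delta=11$ and $K\cdot D=2$.

\emph{Step 1: an elliptic fibration.} Delete $(-2)$-tips from $D$ one after another for as long as possible, and call the remaining tree $D'$. The connected components of $D-D'$ will be called \emph{branches}. They consist of $(-2)$-curves. Let $U_1,\dots,U_\tau$ be their components meeting $D'$. Put $M=2K+D'$ and $J=K+M$. Since $K\cdot D'=2$ and $D'^2=-4$,
\[
M^2=M\cdot K=M\cdot D'=0,\qquad M\cdot U_i=1,\qquad J^2=K\cdot J=-1 .
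\]
The class $M$ is effective by Riemann--Roch and \eqref{eq:antican}. It is nonzero, since otherwise $D=D'$ and $K=3K+D$ would be effective. Hence $J$ is effective, and $h^0(J)=\chi(J)=1$.

We claim that $M$ is nef. For a $(-1)$-curve $G$ we have $-J\cdot G=\chi(J-G)\leq h^0(J)=1$, so $M\cdot G\geq0$. Every other negative curve $G$ has $K\cdot G\geq0$. If it lies outside $D'$ then $M\cdot G\geq0$. If it lies in $D'$ then $M\cdot G=b(G)+\beta_{D'}(G)-4\geq0$ by the choice of $D'$. So $M$ is nef, it is orthogonal to all components of $D'$, and $\tau\geq1$ because $D$ is big.

Some component $G$ of $J$ has $K\cdot G<0$. Since $M\cdot G=0$, it is a $(-1)$-curve and $(J-G)^2=0$. So $J=G+tM$ with an integer $t\geq0$. Then $K=G+(t-1)M$, which forces $t=0$. Thus $3M=2G+D'$ and $G\cdot U_i=1$, and $G\cdot C=K\cdot C$ for all components $C$ of $D'$.

The divisor $2G+D'$ is connected and has a reduced component, so it is disjoint from a member of $|M|$. We obtain an elliptic fibration $f$ with fibers $3M$ and $2G+D'$. Each $U_i$ is a trisection, totally ramified over the first fiber and ramified over the second. By the Hurwitz formula it is not totally ramified over a third one. So a connected component of a branch minus $U_i$ cannot support a fiber. These components are therefore Dynkin diagrams, which we call \emph{blocks}.

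\emph{Step 2: $D'$ is a chain.} Suppose $G\subseteq D'$. Then $D'$ consists of $G$ and three $(-3)$-tips $v_1,v_2,v_3$, all $U_i$ meet $G$, and $K\equiv-\frac13\sum v_j$. Put $T=\Delta-G$. The divisor $K+T-\Bk T$ is equivalent to an effective divisor on the branches, and it is nef. As $\chi(Y-T)=-1-\tau$, \ref{prop:basic}(iii) gives
\[
0\leq-1-\tau+1+1/g+\tau/2 .
\]
Hence $\tau=1$, $E=[2]$ and the branch is $[2]$. Then $\#\Delta=6$, a contradiction.

So $G\not\subseteq D'$, and $D'$ is $[4]$ or $[3,2,\dots,2,3]$. Put $\ell=\#D'$. Let $\nu_i$ be the total rank of the blocks at $U_i$, and let $\gamma_i$ be the sum of the numbers $\gamma$ of their components meeting $U_i$. With $\nu=\sum\nu_i$ we have $\ell+\tau+\nu\leq10$.

\emph{Step 3: a quadratic relation.} Write $M$ in the basis of components of $\Delta$, and let $a_i$ be the coefficient of $U_i$. Then $\sum a_i=M^2=0$. Also $a\neq0$, because $\Delta-\sum U_i$ is negative definite. The other coefficients are determined by orthogonality to $M$, so $M^2=0$ also reads
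\begin{equation}\label{eq:quad}
2|a|^2=\textstyle\sum\gamma_ia_i^2+W(a).
\end{equation}
Here $W(a)=-(\sum a_iw_i^*)^2$, where $w_i\subseteq D'$ meets $U_i$ and $w_i^*$ is computed in $D'$. The inverse of minus the intersection matrix of $D'$ has entries $(2i-1)(2\ell-2j+1)/4\ell$ for $i\leq j$. So components $w,w'$ at distance $j$ have $-(w^*-w'^*)^2=j(\ell-j)/\ell\leq\ell/4$. By convexity
\[
W(a)\leq\frac\ell4\Big(\sum_{a_i>0}a_i\Big)^2\leq\frac{\ell\lfloor\tau^2/4\rfloor}{4\tau}|a|^2,
\]
and $W(a)=0$ if $\ell=1$.

\emph{Step 4: $\tau=2$.} Suppose $\tau\geq3$. Let $e(D)=-(\Bk D)^2$ be the sum of the inductances of the maximal twigs. By \ref{prop:basic}(iii), $P^2=e(D)-1\leq\frac32$. Each branch contributes at least $\frac12$ to $e(D)$. So $\tau\leq5$ and each branch contributes at most $\frac32$.

Blocks have rank at most $6$. A block $D_5$, $D_6$ or $E_6$ attached as in \eqref{eq:list} contains three twigs of $D$, one of them of length two or more, and so contributes at least $\frac53$. Hence $\gamma_i\leq\nu_i/2$. Equality requires all blocks at $U_i$ to be $A_1$ or $D_4$, with at most three tips in total, so it implies $\nu_i\leq4$.

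Since $a_i^2\leq\frac{\tau-1}\tau|a|^2$, the right side of \eqref{eq:quad} divided by $|a|^2$ is at most
\[
\frac\nu3+\frac\ell6,\qquad \frac{3\nu}8+\frac\ell4,\qquad \frac{2\nu}5+\frac{3\ell}{10}\qquad\text{for }\tau=3,4,5,
\]
and the second term is omitted if $\ell=1$. These numbers are smaller than $2$, except that they equal $2$ for $(\tau,\ell,\nu)=(3,1,6),(3,2,5),(4,2,4)$. In the first two cases \eqref{eq:quad} would require $\nu_i=\nu\geq5$ and $\gamma_i=\nu_i/2$ for some $i$. In the third, $a$ would be proportional, up to order, both to $(3,-1,-1,-1)$ and to $(1,1,-1,-1)$. All three cases are impossible.

\emph{Step 5: the contradiction.} Now \eqref{eq:quad} reads $\gamma_1+\gamma_2+j(\ell-j)/\ell=4$, with $\ell+\nu\leq8$. So some block of rank $n$ has $n/2<\gamma\leq4$. The value $\frac{10}3$ for $E_6$ cannot be completed to $4$. The value $3$ for $D_5$ can be completed only by two blocks $A_1$ with $\ell=1$, or by one with $\ell=2$, and then $E=[2]$. In both cases contracting $G$ gives a sublattice $D_5+3A_1$ of $K^\perp/\Z K\cong E_8$. This is impossible, as $32$ is not a square.

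So there is a single block, say at $U_1$. It is $D_6$, $D_7$ or $E_7$, and it is attached at a component $v$ with $\gamma(v)=4$. In all three cases $v^*$ is integral.

Contract $G$, obtaining a surface $H$. The curves $U_1$ and $U_2$ become $(-1)$-curves meeting transversally at a singular point $o$ of a fiber of $f$. In particular $df(o)=0$. Now contract $U_2$. On the resulting surface $-K$ is nef and $K^2=1$. We have $(U_1+v^*)^2=4$ and $K\cdot(U_1+v^*)=-2$, so $U_1+v^*\sim-2K$. In particular $U_1$ meets no $(-2)$-curve other than $v$.

The anticanonical model is a sextic $y^2=x^3+c_2x^2+c_4x+c_6$ in $\PP(1,1,2,3)$, where the $c_i$ are forms in $s,t$. We choose $x$ so that $U_1$ maps onto $\{x=0\}$. The curve $y^2=c_6$ is rational and has a single singular point, which is unibranch. So we may take $c_6=st^5$.

Put $t=1$, and let $s_0$ be the value of $s$ at the image of $U_2$. The triple fiber of $f$ is the proper transform of $\{s=s_0\}$ and does not contain $o$. Hence $s-s_0$ is a local coordinate on $U_1$ at $o$, and $s_0\neq0$. The function $f$ is a weighted cubic divided by $(s-s_0)^3$, so
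\[
f|_{U_1}=\frac{\lambda\sqrt s+\psi(s)}{(s-s_0)^3},\qquad \deg\psi\leq3 .
\]
It is regular at $o$ and nonconstant, so $\lambda\neq0$. The fourth derivative of $\sqrt s$ does not vanish at $s_0$. Hence $df(o)\neq0$, a contradiction.
\end{proof}

\subsection{Closed forms}\label{ssec:closed}

\begin{lemma}\label{lem:A}
There is an exact sequence of vector bundles $0\to A\to\Omega\to B\to0$ with
\begin{equation}\label{eq:A}
A^2=-1,\qquad K\cdot A=1,\qquad h^0(B)=0,\qquad h^0(K+A)>0 .
\end{equation}
If $p=2$ then it splits, and \eqref{eq:A} holds also with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
For $p=2$ take the splitting of \ref{lem:end}. Then $\chi(K+A)=1$, and $h^0(-A)=0$ because $B$ is not big.

Let $p=1$. Let $A$ be the saturation of a nonzero map $-K\to\Omega$, and put $B=L-A$. The map $A\to\Omega$ has $w=-A\cdot B\geq0$ zeros, and $K+A$ is effective.

The classes $A$, $K+B$ and $B-A$ have no sections. For $A$ use $h^0(\Omega)=0$. For the other two add $K+A$ once or twice and use \ref{prop:h=0}. Their Serre duals $K-A$, $-B$ and $2A-\Delta$ have no sections either, because $h^0(2K)=0$ and $A$ is not big. So the numbers
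\[
\chi(A)=1+\tfrac12(A^2-K\cdot A),\quad \chi(K+B)=w-\tfrac12(A^2+K\cdot A),\quad \chi(B-A)=2w-1+K\cdot A
\]
are non-positive. Their sum is $3w$, so they vanish and $w=0$. Hence $K\cdot A=1$, $A^2=-1$ and $h^0(B)\leq h^1(A)=0$.
\end{proof}

Write $A\equiv\sum a_i\Delta_i$. The inclusion of $A$ is a nowhere vanishing section $\eta$ of $\Omega(-A)$, that is, a multivalued logarithmic form of order $a_i$ along $\Delta_i$. It is closed, because $d\eta\in H^0(B)=0$.

A component of $\Delta$ is \emph{dicritical} if the residue of $\eta$ vanishes identically on it. A \emph{cluster} is a connected component of the sum of the non-dicritical components. A curve outside $\Delta$ is a \emph{leaf} if $\eta$ restricts to zero on it.

\begin{lemma}\label{lem:clusters}
There is a subdivisional modification $\wt Y\to Y$ on which the following hold.
\begin{enumerate}[(i)]
\item There is exactly one dicritical component $C$. It lies over $D$, has coefficient $0$ in $A$, and $A\cdot C=\beta-2$, where $\beta=\beta(C)\geq2$. If $\wt Y\neq Y$ then only one node of $D$ is blown up, and $C$ lies over it.
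\item One cluster $\Gamma_0$ supports a nef $\Q$-divisor $F$ with $F^2=0$ and $F\cdot C=1$. The other $\beta$ clusters $\Gamma$, among them $E$, are negative definite, and
\[
A\equiv a_0F+A^+,\qquad A^+=\textstyle\sum_\Gamma v_\Gamma^*,
\]
for some components $v_\Gamma\subseteq\Gamma$ which are curves on $Y$.
\item Put $u_\Gamma=\gamma(v_\Gamma)$ and $c=K\cdot F$. For $\Gamma\neq E$ put $a_\Gamma=v_\Gamma^*\cdot C$. Then $c\geq0$ and
\begin{equation}\label{eq:u}
\sum_\Gamma u_\Gamma=1,\qquad a_0=\beta-2-\sum_{\Gamma\neq E}a_\Gamma,\qquad a_0(c+1)=-1-\sum_\Gamma L\cdot v_\Gamma^*.
\end{equation}
\item A leaf meets $\Delta$ only at smooth points of $\Delta$, with one transversal branch at each. Such a point lies on $C$ or is the unique zero of the residue on some $v_\Gamma$.
\end{enumerate}
\end{lemma}

Below, $\Gamma$ without an index denotes a negative definite cluster.

\begin{proof}
At a smooth point of $\Delta$ write $\eta=x^a(\varphi\,dx/x+\psi\,dy)$. Closedness gives $a\psi=\partial_y\varphi$ on $\{x=0\}$, so a dicritical component has $a=0$. On such a component $\eta$ restricts to a logarithmic form without zeros, so $A$ has degree $\beta-2$ there. Two dicritical components are disjoint, since $\eta$ has no zeros. On any other component the residue has $z_i=-A\cdot\Delta_i\geq0$ zeros.

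At a node write $\eta=x^ay^b(\varphi\,dx/x+\psi\,dy/y)$. On $\{y=0\}$ we have $a\psi+x\partial_x\psi=b\varphi$. So if $(a,b)\neq0$ then $(\varphi,\psi)$ is proportional to $(a,b)$ at the node, and if $a>0=b$ then $\{y=0\}$ is dicritical. Blow up nodes with $ab<0$ until none is left; this ends by Euclid's algorithm and defines $\wt Y$. Each modified node of $\Delta$ yields a dicritical component. The conditions \eqref{eq:A} persist. On each cluster the $a_i$ are now all positive or all non-positive.

Let there be $j$ dicritical components and $n$ clusters. They are the vertices of a forest with two connected components, so the branching numbers of the dicritical components add up to $j+n-2$. Since $A\cdot B=c_2(\Omega)=0$, we have $A\cdot L=-1$ and $A\cdot\Delta=-2$. Writing $z$ for the sum of the $z_i$ over a cluster, we get
\begin{equation}\label{eq:count}
\sum_{\text{clusters}}(z-1)=-j .
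\end{equation}

A cluster with $z=0$ has a degenerate intersection matrix. Indeed, the $a_i$ form a null vector, and if they all vanish then $\eta$ is a closed logarithmic form near the cluster and its residues form one. By the Hodge index theorem such a cluster is negative semidefinite. There is at most one, because the components of $\Delta$ are independent. So $j\leq1$.

Suppose $j=0$. Then $D$ and $E$ are clusters, both with $z=1$. Since $D$ is not negative semidefinite, its $a_i$ are non-positive. Thus $A\equiv v^*-\Phi$, where $v\subseteq E$ and $\Phi$ is a nef divisor on $D$. Then $K\cdot\Phi=(K+A)\cdot\Phi+\Phi^2\geq0$, so $L\cdot v^*=K\cdot v^*-1=K\cdot\Phi\geq0$. But $L\cdot v^*=\Bk E\cdot v^*<0$, a contradiction.

So $j=1$, and by \eqref{eq:count} one cluster has $z=0$ and all others have $z=1$. This proves (ii), and (i) apart from $\beta\geq2$. We have $c=(K+A)\cdot F\geq0$. The equations \eqref{eq:u} express $A^2=-1$, $A\cdot C=\beta-2$ and $A\cdot L=-1$. If $\beta=1$ they give $L\cdot v_E^*=c\geq0$, which we have just seen to be false.

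For (iv), note that at a node the two residues have a positive ratio, or exactly one of them vanishes. So $\eta$ has a nonzero residue on every branch through a node. The same holds at a smooth point with $\varphi\neq0$. At the zero on $v_\Gamma$ we have $\eta=d(x^ay)$ in suitable coordinates, with $a>0$. At the remaining points of $C$ the foliation is regular and transversal to $C$.
\end{proof}

\begin{corollary}\label{cor:p=1}
We have $p=1$.
\end{corollary}

\begin{proof}
Suppose $p=2$ and apply \ref{lem:clusters} to both $A$ and $B$. Since $(A+B)\cdot\Delta_i=\beta(\Delta_i)-2$, every branching component is dicritical for one of them. The cluster $\Gamma_0$ is not negative definite, so it contains a branching component. Hence $\Delta$ has exactly two branching components $C_A$ and $C_B$, and each lies in the degenerate cluster of the other form.

It follows that the clusters $\Gamma\neq E$ for $A$ are the twigs at $C_A$, that $E$ is a chain, and that every $v_\Gamma$ is a tip. Then $L\cdot v_\Gamma^*=-u_\Gamma$ and $a_\Gamma\leq u_\Gamma$ for $\Gamma\neq E$, while $L\cdot v_E^*=-u_E-1/g$. Now \eqref{eq:u} gives
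\[
1/g=a_0(c+1),\qquad a_0\geq\beta-3+u_E\geq1/g .
\]
So equality holds throughout. Thus $\beta=3$, $E=[g]$, and the two twigs are single curves with $\sum u_\Gamma=1-1/g$. The same holds at $C_B$. As $\Gamma_0$ is degenerate, the chain joining $C_B$ to $C_A$ has inductance $1/g$, so it is $[g]$. Then $\#\Delta=8$ and $K^2=2$, contrary to \eqref{eq:antican}.
\end{proof}

\subsection{The boundary}\label{ssec:last}

We return to $Y$ and determine a divisor $Z\in|K+A|$. Since $K\cdot B=p-1=0$, we have
\[
Z\cdot A=Z\cdot B=0,\qquad Z^2=K\cdot Z=K^2+1 .
\]
A non-dicritical component has $B\cdot\Delta_i=\beta(\Delta_i)+z_i-2$, and $B\cdot C=0$.

Call a \emph{tail} a maximal chain $T_1+\dots+T_k$ of non-dicritical components with $B\cdot T_1=-1$ and $B\cdot T_i=0$ for $i>1$. Tails are admissible and disjoint. A tail either equals $E$, with $T_k=v_E$, or is a twig of $\Delta$ containing no $v_\Gamma$. In the second case the next component lies in the same cluster, as a negative definite cluster has $z=1$. Let $B^-\geq0$ be the $\Q$-divisor on the tails such that $B^\flat=B-B^-$ is orthogonal to their components.

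\begin{lemma}\label{lem:flat}\
\begin{enumerate}[(i)]
\item $Z\cdot B^\flat=-Z\cdot B^-\leq1/g$.
\item $B^\flat\cdot\Delta_i\geq0$. If equality holds for a non-dicritical component of $D$ then it is non-branching, or it has $\beta=3$ and meets two $(-2)$-tips. Such a component has $P\cdot\Delta_i=0$ and $b\geq2$, and if it is some $v_\Gamma$ then it is a tip.
\item $B^\flat\cdot G\geq1-1/g$ for every leaf $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $K\cdot B^-\geq0$. The number $-A\cdot B^-$ is $1/g$ if $E$ is a tail and is $0$ otherwise.

(ii) Let $\Delta_i$ be non-dicritical and not in a tail. Let it meet $n$ tails, of discriminants $d_1,\dots,d_n$, and put $s=\beta(\Delta_i)+z_i-n$. Then
\[
B^\flat\cdot\Delta_i=s-2+\textstyle\sum(1-1/d_j).
\]
We have $s\geq1$, since neither $D$ nor $E$ is a cluster with $z=0$. If $s=1$ then $n\geq2$ by the maximality of tails. The claims follow; for $b\geq2$ use that $P^\perp$ is negative definite.

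(iii) On the normalization of $G$ the bundle $B$ is the logarithmic canonical bundle, so $B\cdot G=-\chi(G\cap S_0)$. This is at least $1$ by \ref{prop:basic}(ii), \ref{lem:clusters}(iv) and \ref{cor:noC*}. By \ref{lem:clusters}(iv) we also have $B^-\cdot G\leq1/g$.
\end{proof}

\begin{lemma}\label{lem:nonDV}
If $q$ is not Du Val then $Z=0$ and $\#\Delta=11$.
\end{lemma}

\begin{proof}
Suppose $G=\{f=0\}$ is a component of $Z$ outside $\Delta$. Then $df\wedge\eta\in H^0(B+G)$, and this space is zero because $B+Z\sim2K+\Delta$ has no sections. So $G$ is a leaf. As $g\geq3$, this contradicts \ref{lem:flat}. Hence $Z$ is supported on $\Delta$.

The part of $Z$ on $E$ is $Z_E=v_E^*-(E-\Bk E)$. Its coefficient at $v_E$ is at most $u_E<1$, so it is zero. Then $Z_E^2=K\cdot Z_E\geq0$, and $Z_E=0$. Thus $b(v_E)=3$, $u_E\geq\frac13$ and $L\cdot v_E^*=u_E-1$. Moreover $Z\cdot B^-\geq0$, so by \ref{lem:flat} every component of $Z$ is orthogonal to $B^\flat$.

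Let $\zeta_\Gamma$ be the coefficient of $v_\Gamma$ in $Z$. If $C$ lies on $Y$ then its coefficient is $Z\cdot F=c$. In any case $Z\cdot A=0$ gives
\begin{equation}\label{eq:zeta}
\textstyle\sum\zeta_\Gamma=c(\beta-2).
\end{equation}
We claim that both sides vanish. Suppose $c\geq1$ and $\beta\geq3$.

If $\zeta_\Gamma>0$ then $v_\Gamma=T_1$ is a tip. Let $T_1,T_2,\dots$ be the consecutive components of $D$, with coefficients $\zeta_1,\zeta_2,\dots$ in $Z$. Computing $Z\cdot T_i$ gives
\[
\zeta_2-\zeta_1=(b(T_1)-1)(\zeta_1+1)-2,\qquad \zeta_{i+1}-2\zeta_i+\zeta_{i-1}=(b(T_i)-2)(\zeta_i+1).
\]
So the $\zeta_i$ do not decrease, and by \ref{lem:flat}(ii) the chain continues until it reaches $C$. Thus $\Gamma$ is a twig and $\zeta_\Gamma\leq c$. Equality implies that $c=1$ and that $\Gamma$ consists of $(-2)$-curves.

If $\zeta_\Gamma>0$ for all $\Gamma\neq E$, then \eqref{eq:u} gives $a_0\geq u_E\geq\frac13$ and $a_0(c+1)=1-2u_E\leq\frac13$. This contradicts $c\geq1$.

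Otherwise \eqref{eq:zeta} shows that $c=1$ and that $\beta-2$ clusters are $(-2)$-twigs, each with $u\geq\frac12$. So $\beta=3$, and the remaining cluster has $u\leq\frac16$, hence $K\cdot v_\Gamma\geq4$. Every component of $\Delta-C$ has $K\cdot\Delta_i\geq0$: by \ref{lem:flat}(ii) if it lies in $Z$, and by $K\cdot\Delta_i=Z\cdot\Delta_i+z_i$ if it does not. Therefore
\[
K\cdot C+5\leq K\cdot\Delta=2-K\cdot Z\leq2-K\cdot C .
\]
Then $C^2\geq0$ and $Z\cdot C=K\cdot C+1<0$, which is absurd. The claim is proved.

It follows that all components of $Z$ are orthogonal to $P$ and have $b\geq2$. So $Z^2=K\cdot Z\geq0$ forces $Z=0$, and $K^2=-1$.
\end{proof}

\begin{lemma}\label{lem:DV}
If $q$ is Du Val then $E=A_{g-1}$, $u_E=1-1/g$, $\#\Delta=12$ and $Z\sim G+E$. Here $G\not\subseteq\Delta$ is a $(-1)$-curve which meets $E$ once, in the tip opposite to $v_E$, and meets $D$ transversally in two points.
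\end{lemma}

\begin{proof}
Since $u_E<1$, $E$ is a chain with tip $v_E$. So $\sum_{\Gamma\neq E}u_\Gamma=1/g\leq\frac12$ and $L\cdot v_E^*=-1$. As $v_E^*$ is not integral, every $Z\in|K+A|$ has a component outside $\Delta$ which meets $E$.

\emph{Step 1: $A$ is trivial on $(-2)$-twigs.} If $\beta=2$ then $a_0<0$, so \eqref{eq:u} gives $L\cdot v_\Gamma^*>0$ for the cluster $\Gamma\neq E$. Then $\Gamma$, like $\Gamma_0$, contains a branching component. So for any $\beta$ each twig of $D$ lies in one cluster and is not touched by $\wt Y\to Y$. If some $v_\Gamma$ were in a $(-2)$-twig, we would get $u_\Gamma=\frac12$, $\Gamma=v_\Gamma$ and $\beta=2$, which we have just excluded. In particular $C$ meets no $(-2)$-twig.

\emph{Step 2: $A$ is a pullback from $Y_1$.} Apply \ref{lem:mmp}. As $2K+\Delta$ is effective, $N$ is nef. A contracted curve outside $\Delta$ would meet a twig and one more smooth point of the boundary, contrary to \ref{cor:noC*}. So $\sigma$ contracts only components of $D$.

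It starts with a $(-1)$-curve $w$ which has $\beta(w)=3$ and meets a $(-2)$-twig, and it then contracts this twig. The other two neighbors of $w$ become tangent. One of them can be contracted later only if it meets nothing else, apart from a $(-2)$-twig. Thus each connected component of the exceptional locus consists of such a curve $w$ and twigs attached to it. By Step 1 it does not contain $C$.

Suppose it contains some $v_\Gamma$. Let $V$ be the total transform of the exceptional curve of the blow-up which creates $v_\Gamma$. Then $Z\cdot V=-2$, so $h^0(Z)\geq\chi(Z-V)=2$. Since $h^0(B+Z)=1$, some nonzero $f\in H^0(Z)$ has $df\wedge\eta=0$. Take $Z$ to be its divisor. All its components outside $\Delta$ are leaves, and there is at least one. Also $w\subseteq Z$, because $Z\cdot w<0$, and $B^\flat\cdot w>0$. So $Z\cdot B^\flat>1-1/g\geq1/g$, contrary to \ref{lem:flat}. Hence $A=\sigma^*A_1$.

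\emph{Step 3.} Put $Z_1=K+A_1$ on $Y_1$. We have $A_1\cdot N=A\cdot(2K+D)=1$. By \eqref{eq:mmp} and $h=0$,
\[
0\leq Z_1\cdot N=K^2+2-\pi=\chi(3K+D_1)\leq0 .
\]
So $Z_1\in N^\perp$ and $Z_1^2=\pi-1$. As $Z_1\cdot E=-1$, the class $Z_1$ is not proportional to $N$. Hence $\pi=0$, $Y_1=Y$, $K^2=-2$ and $K\cdot N=-1$.

Let $G\not\subseteq\Delta$ be a component of $Z$ meeting $E$. From $N\cdot G=0$ we get $K\cdot G<0$ and $G^2<0$, so $G$ is a $(-1)$-curve. From $(G+E)^2\leq0$ we get $G\cdot E=1$. Now $Z$, $G$ and $G+E$ have square $-1$ in the semidefinite lattice $N^\perp$, and $Z\cdot(G+E)-Z\cdot G=-1$. So $Z$ equals $G+E$ or $-G$ modulo the radical. Intersecting with $K$ gives $Z\equiv G+E$ or $Z\equiv2N-G$.

In the second case $N-G-\frac12E$ is equivalent to an effective divisor, since $Z\geq G+E$. Then
\[
A\equiv(L-R-\tfrac12E+E)+(N-G-\tfrac12E)
\]
is big, because $R\leq\Bk\Delta$. This is impossible. So $Z\equiv G+E$. The intersections of $G$ with $E$ and with the $(-2)$-twigs are read off from those of $Z$. Then $N\cdot G=0$ gives $G\cdot D=2$, and the two points are distinct by \ref{prop:basic}(ii).
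\end{proof}

\begin{proposition}\label{prop:p=1}
There is a relatively minimal rational elliptic surface $H$ with one double fiber and with singular fibers $IV^*,IV$ or $III^*,III$, such that $Y\to H$ is the minimal log resolution of the fiber $IV$ or $III$. The divisor $\Delta$ consists of the components of these two fibers other than the last exceptional curve $G$, and of a $(-1)$-curve $C$. On $H$ the curve $C$ meets a component of multiplicity two of the first fiber and two different components of the second.
\end{proposition}

\begin{proof}
Write $W=0$ in the case of \ref{lem:nonDV} and $W=G$ in the case of \ref{lem:DV}. A non-dicritical component of $D$ has
\[
b(\Delta_i)=2+z_i+W\cdot\Delta_i,
\]
and $K\cdot C=2-\beta+W\cdot C$ if $C$ lies on $Y$. In the first case the displayed formula holds on $E$ too.

\emph{Step 1: the fibration.} Suppose that $C$ lies on $Y$ and $\Gamma_0$ consists of $(-2)$-curves. Let $F_0$ be the primitive null vector of the affine Dynkin diagram $\Gamma_0$. There is a $(-1)$-curve $G\not\subseteq\Delta$ with $G\cdot F_0=0$ and $A\cdot G=1$. In the Du Val case it is the curve of \ref{lem:DV}. In the other case take a component with $K\cdot G<0$ of the effective class $K+F_0$.

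Then $(G+A^+)^2=0$, so $G+A^+$ is proportional to $F_0$. Thus $G$ meets each $\Gamma$ once, in $v_\Gamma$. The two divisors support simply connected, hence non-multiple, fibers of an elliptic fibration. So
\begin{equation}\label{eq:fibers}
F_0\sim\mu(G+A^+),
\end{equation}
where $\mu\geq2$ is the least common denominator of the coefficients of $A^+$.

\emph{Step 2: $\beta\geq3$.} Suppose $\beta=2$, and let $\Gamma_1\neq E$ be the other negative definite cluster. We count components on $Y$. A tree with all $b\geq2$ and at most five components is negative definite or is $\wt D_4$. If $C$ is not on $Y$ then the image of $\Gamma_0$ is indefinite. So $\Gamma_0$ and $C$ together have at least six components on $Y$. We show that $C$ lies on $Y$ and $\Gamma_0=\wt D_4$.

If $q$ is not Du Val then $\#\Gamma_1+\#E\leq5$. By \eqref{eq:gamma} a cluster with $1,2,3,4$ components has $u\leq\frac13,\frac25,\frac12,\frac23$ respectively. The inequality for $\Gamma_1$ is strict if $\wt Y\neq Y$, because $\Gamma_1$ then has a neighbor with negative coefficient. So $u_{\Gamma_1}+u_E=1$ forces $\wt Y=Y$ and $\#\Gamma_1+\#E=5$, as required.

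If $q$ is Du Val then $\#\Gamma_1\leq5$ and $u_{\Gamma_1}=1/g$. Since $A\cdot G=1$, the coefficients of $A$ at the two points of $G\cap D$ add up to $1-1/g$. A component $x\subseteq\Gamma_1$ met by $G$ has coefficient at most $1/g$. This is clear for $x=v_{\Gamma_1}$. Otherwise the coefficient is at most $1/g$ times a coefficient of $x^*$, computed in $\Gamma_1-v_{\Gamma_1}$. The latter is smaller than $1$, because this divisor has at most four components and $b(x)\geq3$.

As $a_0<0$, it follows that $G$ misses $\Gamma_0$. Again $(G+A^+)^2=0$, so $G$ meets $E$ in $v_E$ and meets $\Gamma_1$ once, in $v_{\Gamma_1}$. Its remaining point lies on $C$. Hence $C$ lies on $Y$, $g=2$ and $b(v_{\Gamma_1})=4$. Now $u_{\Gamma_1}=\frac12$ and \eqref{eq:gamma} give $\#\Gamma_1=5$, as required.

In both cases $G\cdot C\geq1$ by \ref{prop:basic}(ii). So \eqref{eq:fibers} gives $F_0\cdot C>2$. This is impossible for $\wt D_4$.

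\emph{Step 3.} If $q$ is not Du Val then all $u_\Gamma\geq\frac13$. So $\beta=3$ and the three clusters $\Gamma$ are $(-3)$-curves. If $q$ is Du Val then $u_\Gamma\geq1/(3+G\cdot v_\Gamma)$ for $\Gamma\neq E$, and these numbers add up to $1/g$. So $\beta=3$, $g=2$, and the two clusters $\Gamma\neq E$ are $(-4)$-curves met by $G$.

In both cases $C$ is a $(-1)$-curve and Step 1 applies, with $\mu=3$ or $4$. Contracting $G$, and in the second case also $E$, gives a relatively minimal surface $H$ with a fiber $IV$ or $III$. The fiber $\Gamma_0$ has $7$ or $8$ components. The Euler characteristics of these two fibers add up to $12$. So their monodromies are inverse to each other, and $\Gamma_0$ is $IV^*$ or $III^*$.

Write $-K_H\equiv F_0/m$. In the Du Val case $G\cdot C=0$, so $m=F_0\cdot C=2$. In the other case $m(1+G\cdot C)=F_0\cdot C=3G\cdot C+2$, so again $G\cdot C=0$ and $m=2$.
\end{proof}

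\section{Constructions}\label{sec:constr}

\subsection{The planes $\Sigma_1,\Sigma_2,\Sigma_3$}

The Jacobian of a surface $H$ as in \ref{prop:p=1} is $y^2=x^3+t^2$ or $y^2=x^3+tx$. By Ogg--Shafarevich theory \cite[Ch.~V]{CD}, torsors under a rational Jacobian with one double fiber, lying over a smooth fiber, correspond bijectively to the choices of that fiber and of a nonzero $2$-torsion point on it.

By rescaling we may assume that the double fiber lies over $t=1$. In the first case the automorphisms of the Jacobian permute the three $2$-torsion points. In the second they fix $(0,0)$ and exchange the other two. So there is one surface $H$ with fibers $IV^*,IV$ and there are exactly two with fibers $III^*,III$. The Mordell--Weil group, $\Z/3$ or $\Z/2$, acts on $H$ by translations. It permutes transitively the components of $IV$, or the long arms of $III^*$.

We now find the curve $C$. Prescribe non-negative intersection numbers of a class $x$ with the components of the two reducible fibers, of total degree $2$ on each, and put $K\cdot x=-1$. These components and $K$ span a sublattice of index $3$ or $2$ in $K^\perp$. So $x$ exists if and only if one congruence modulo $3$ or $2$ holds.

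In that case $x$ is unique modulo $K$, and exactly one representative has $x^2=-1$. It is effective, so $x=C+V$ with $C$ irreducible and $V$ vertical. From $-1\leq C^2=-1-2x\cdot V+V^2$ we get $V=0$. Thus $x$ is a $(-1)$-curve.

The congruence compares the classes of the two prescriptions in the weight lattices modulo the root lattices. The three components of multiplicity two in $IV^*$ have three different classes. In $III^*$ the two such components on the long arms have one class and the third has the other. The prescriptions $(1,1)$ and $(2,0)$ on $III$ have different classes. Hence on each of the three surfaces a curve $C$ as in \ref{prop:p=1} exists and is unique up to translation. The double cover $C\to\PP^1$ is ramified over the double fiber and over $IV^*$ or $III^*$. So $C$ misses the singular point of $IV$ or $III$.

\begin{construction}
For each of the three pairs $(H,C)$ define $(Y,\Delta)$ as in \ref{prop:p=1}. The divisor $\Delta$ has two connected components, a tree $D$ and a curve $E=[3]$ or $[2]$. Its components form a basis of $\Pic Y\otimes\Q$. By \ref{prop:basic}(iv) we obtain $\Q$-homology planes: $\Sigma_1$ for $IV^*$, and $\Sigma_2,\Sigma_3$ for $III^*$.
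\end{construction}

For all three $K\cdot(K+\Delta)=1$. Form $N=2K+\Delta-R$ on $Y$. Then $N^2=\frac16$ for $IV^*$. For $III^*$ we get $N^2=\frac34$ if $C$ meets a long arm and $N^2=\frac12$ if it does not. Since $N$ has positive degree on fibers, $2K+\Delta$ is big, and so $\ovk(S_0)=2$. The plane determines $(Y,\Delta)$ and hence $H$, so the three planes are distinct.

\begin{lemma}\label{lem:r123}
We have $r(\Sigma_i)=5$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
The divisor $2K+\Delta$ stays big after blow-ups over $\Delta$. So a fiber $\Phi$ of a ruling has $\Delta\cdot\Phi>4$.

Let $\Theta_0,\Theta_1,\Theta_2$ be a long arm of $III^*$, starting from the tip. If $C$ meets a long arm, take this one and put $C'=C$. Otherwise let $C'$ be the $(-1)$-curve meeting $\Theta_1$ with prescription $(2,0)$ on $III$. In that case $(C-C')^2=-\frac32-\frac12$, computed in $E_7+A_1$, so $C'$ misses $C$. In both cases $\Phi=2C'+2\Theta_1+\Theta_0+\Theta_2$ is a fiber of a $\PP^1$-ruling with $\Delta\cdot\Phi=5$.

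For $\Sigma_1$ we use another model. Let $T$ be the elliptic curve with an automorphism of order three fixing $0$, and put
\[
U=\{(u,v)\in T^2:\ u\neq0,\ v\neq0,\ u\neq v\}.
\]
This is an affine surface of general type with $\chi(U)=2$ and $H^1(U,\Q)=H^1(T^2,\Q)$. Let $\Z/6$ act by the exchange of factors and the diagonal automorphism. The action is free outside one orbit of two points. The quotient has $b_1=0$, $\chi=1$ and one point of type $\frac13(1,1)$. So it is a $\Q$-homology plane with $\ovk(S_0)=2$ and $p>0$, and by \ref{prop:p=1} it is $\Sigma_1$. The map $u+v$ induces a ruling with five punctures.
\end{proof}

\subsection{The planes $\Sigma_4,\Sigma_5$}

Let $(X_0,D_0)$ be as in \ref{prop:p=0}. Let $Y_0$ be the minimal resolution, $\wt D$ the proper transform of $D_0$, and $T_1,T_2,T_3$ the $(-2)$-curves which $\wt D$ meets. The class $J=K+\wt D$ has $J^2=K\cdot J=-1$ and is non-negative on $(-2)$-curves. As in Step 1 of \ref{prop:p=0}, it is a $(-1)$-curve. It meets each $T_i$ and misses $\wt D$.

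Contract $J$. We get the minimal resolution of a double plane branched along a quartic $Q$, whose singularities are $2A_2+A_1$ or $3A_1+A_2$. The $T_i$ map to three concurrent lines having even contact with $Q$ everywhere. In the first case two of these lines pass through one cusp each and the third misses the singular points. In the second case they pass through one node each. They contain no further singular points. The curve $\wt D$ is the preimage of the tangent at an ordinary flex.

In the first case put the singular points at the coordinate points. A quadratic transformation takes $Q$ to a conic tangent to two coordinate lines, so $Q$ is
\[
(xy-x-y)^2=\lambda xy,\qquad\lambda\neq0,4 .
\]
The three lines are $x=1-\lambda/4$, $y=1-\lambda/4$ and the unique bitangent $x+y=-\lambda/4$. They are concurrent exactly for $\lambda=8$, at $o=(-1,-1)$. Then $Q$ has the parametrization $x=(t^2+4t+2)/2$, $y=(t^2+4t+2)/t^2$. Its flexes are given by $3t^2+8t+6=0$. They are ordinary and are exchanged by $x\leftrightarrow y$. Their tangents miss $o$, because $Q$ has class four.

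In the second case $Q$ is the union of the cuspidal cubic $y=x^3$ and a line meeting it at $x=t_1,t_2,t_3$, with $\sum t_i=0$. The three lines are the tangents $y=3s_i^2x-2s_i^3$, where $s_i=-t_i/2$. They are concurrent exactly when the $t_i^3$ coincide. So we may take $Q=\{(y-x^3)(y-1)=0\}$ and $o=(0,\frac14)$. The only flex tangent is $y=0$.

\begin{construction}
For each of these two quartics take the minimal resolution of the double plane and blow up one of the two conjugate points over $o$. Contract the eight $(-2)$-curves and remove the image of the curve lying over a flex tangent. By \ref{prop:basic}(iv) we obtain $\Q$-homology planes: $\Sigma_4$ with a point $A_1$, and $\Sigma_5$ with a point $A_2$.
\end{construction}

The contracted surface $X_0$ has rank one and $K\cdot(2K+D_0)=0$, so $D_0\equiv-2K$. Hence $2K+\Delta$ is pseudoeffective and not big. As $\Delta$ is big, $\ovk(S_0)=2$. By the discussion above, these are the only surfaces as in \ref{prop:p=0}.

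\begin{lemma}\label{lem:r45}
We have $r(\Sigma_4)=5$ and $r(\Sigma_5)=6$.
\end{lemma}

\begin{proof}
The fiber $T_1+2J+T_2$ gives six punctures for $\Sigma_5$. It gives five for $\Sigma_4$ if $T_1$ is the twig of length one.

Conversely, let $\Phi$ be a general fiber of a ruling with $n$ punctures, on a blow-up of $Y$ over $\Delta$. Let $\Phi_0$ be its image on $Y_0$, with multiplicities $m_j$ at the centers of the blow-ups. On $Y_0$ twice the canonical class plus the boundary is numerically equivalent to $R$. So
\[
n-4=R\cdot\Phi_0+\textstyle\sum n_jm_j .
\]
Here $R\cdot\Phi_0$ is an integer, and $n_j\geq1$ except for the third blow-up over the cusp, where $n_j=0$.

If $R\cdot\Phi_0=0$ then $\Phi_0\equiv-kK$ with $k^2=\sum m_j^2$ and $k=2+\sum m_j$, which is impossible. So $n\geq5$.

Suppose $n=5$ for $\Sigma_5$. Then all $m_j$ vanish and $R\cdot\Phi_0=1$. The class $\Phi_0+2K$ has square $-4$ and lies in $K^\perp$, which is spanned over $\Q$ by $4A_2$. The coefficients of $R$ are $1$ on $E$ and $\frac23,\frac13$ on each twig. Going through the solutions of $R\cdot\Phi_0=1$ we find
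\[
-(\Phi_0+2K)^2\in\{\tfrac23,\tfrac43,2,\tfrac{10}3,6\},
\]
a contradiction.
\end{proof}

\subsection{Planes which need four punctures}

\begin{example}\label{ex:four}
We use the construction of \cite{tDP} for four lines. Let $\Z/3$ permute cyclically the coordinates of the affine plane $x+y+z=1$. Fix coprime $a,b\geq2$. Perform equivariantly weighted blow-ups with weights $(a,b)$ at the vertices of the triangle $xyz=0$, and remove the proper transforms of its sides. We get a smooth $\Q$-homology plane. It is of general type, because on the blown-up projective plane its logarithmic canonical divisor has square $1-3/ab>0$ and positive degree.

The quotient $S'$ by $\Z/3$ is a $\Q$-homology plane with one point $A_2$ and with $\ovk(S_0)=2$. The divisor of $xyz$ shows that $\Pic S'$ has an element of order $a+b$. So we obtain infinitely many surfaces.

Suppose $S_0$ has a ruling with three punctures. Since $K+D$ is big, all punctures lie over $D$, and $E$ is vertical. Run the process of \ref{lem:mmp} over the base of the ruling; the description of its steps did not use snc-minimality. At the end $E$ lies in a fiber consisting of $(-2)$-curves and one $(-1)$-curve, of multiplicity two. By \cite[2.2(ii)]{PalII} these $(-2)$-curves form $2A_1$, $A_3$ or $D_k$. This excludes $E=A_2$, so $r(S')\geq4$.
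\end{example}

\section{Proofs of the main results}

\begin{proof}[Proof of \ref{thm:rigid}]
By \eqref{eq:p} we have $\chi(T_Y(-\log\Delta))=p\geq0$. If $p>0$ then $S'$ is one of $\Sigma_1,\Sigma_2,\Sigma_3$, by \ref{cor:p=1}, \ref{prop:p=1} and section \ref{sec:constr}, where (1) was verified. If $p=0$ then (2) follows from \eqref{eq:p} and \ref{cor:big}(i).
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
Suppose $\ovk(S_0)\neq2$. By \cite[Theorem 1.1]{PalI} either $r(S')\leq2$ or $S'$ is one of the two exceptional planes of \cite{PalE}. The boundary of an exceptional plane is a fork whose branching component $C$ is a $(-1)$-curve and whose twigs consist of $(-2)$-curves. If $T,T'$ are two neighbors of $C$ then the fiber $T+2C+T'$ gives $r(S')\leq4$.

Suppose $\ovk(S_0)=2$ and $r(S')>4$. If $p>0$ then $S'$ is $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$. If $p=0$ then it is $\Sigma_4$ or $\Sigma_5$, by \ref{prop:p=0} and section \ref{sec:constr}. The first three are distinguished from the last two by the bigness of $2K+\Delta$. The values of $r$ are given by \ref{lem:r123} and \ref{lem:r45}. All but at most one of the planes in \ref{ex:four} therefore have $r=4$.
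\end{proof}

\end{document}
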